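\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newcommand{\gt}[1]{\xrightarrow{#1}}
\newcommand{\wt}[1]{\stackrel{#1}{\Longrightarrow}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\cm}{\mathcal{C}}
\newcommand{\val}{\mathit{val}}
\newcommand{\Safe}{\mathsf{Safe}}
\newcommand{\Num}{\mathsf{Num}}
\newcommand{\Quo}{\mathsf{Quo}}
\newcommand{\lin}{\mathsf{in}}
\newcommand{\low}{\mathsf{low}}
\newcommand{\lout}{\mathsf{out}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}

\title{Semantic finiteness of pushdown processes\\
with nondeterministic silent steps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jan\v{c}ar showed how to decide whether a pushdown automaton (PDA) with
deterministic $\eps$-steps is weakly bisimilar to some finite-state
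process. G\"oller and Parys proved that this problem is
2-EXPTIME-complete. The question for unrestricted $\eps$-steps was left
open by both works.

We show that the unrestricted problem is undecidable, even if all
$\eps$-steps pop and no configuration has more than one of them. It is
also undecidable for one-counter nets and for PDA whose $\eps$-steps
never pop, in both cases for every equivalence between branching and weak
bisimilarity. If the finite-state process is required to have no
$\eps$-steps, then the problem is 2-EXPTIME-complete for arbitrary popping
$\eps$-steps, and undecidable for general PDA.
\end{abstract}

\section{Introduction}

A system with infinitely many states may still behave like a finite one,
and it is natural to ask whether this can be recognized. For
deterministic pushdown automata and language equivalence the answer is
positive, by the results of Stearns~\cite{Ste} and Valiant~\cite{Val}.
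For nondeterministic pushdown automata (PDA) the question is mainly
studied for bisimilarity; Srba~\cite{Roadmap} surveys the area.

Jan\v{c}ar~\cite{Jan} proved that finiteness up to bisimilarity is
decidable for first-order grammars, or equivalently for PDA in which every
$\eps$-step pops and has no alternative. His algorithm calls
S\'enizergues's procedure for bisimilarity~\cite{Sen}. G\"oller and Parys
avoided this call. They obtained an elementary bound for PDA without
$\eps$-steps~\cite{GP20}, and then 2-EXPTIME-completeness for PDA with
deterministic $\eps$-steps~\cite{GP23}.

When $\eps$-steps have alternatives, the standard equivalence is weak
bisimilarity. Jan\v{c}ar points out that his proof does not cover popping
$\eps$-steps that compete with visible steps, and the nondeterministic case
is posed as an open problem in~\cite{GP23}. Finiteness up to weak
bisimilarity is known to be undecidable for Petri nets~\cite{JE}. For
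one-counter automata without $\eps$-steps the problem is
PTIME-complete~\cite{BGJ}.

Weak bisimilarity of two given configurations is undecidable for
PDA~\cite{SrbaPDA}, even with popping $\eps$-steps only~\cite{JS}, and for
one-counter nets~\cite{Mayr}. This does not settle finiteness. The usual
reduction from equivalence to finiteness~\cite{SrbaBPA} needs two
processes that are themselves semantically finite, and for such processes
weak bisimilarity is decidable.

\emph{Contribution of this paper.}
We settle the open problem: finiteness up to weak bisimilarity is
undecidable for PDA. It suffices to add the single silent rule
$S(x_1,x_2)\gt{\eps}x_2$ to a first-order grammar. In terms of PDA, it
suffices to let a popping $\eps$-step have visible alternatives
(Theorem~\ref{th:pop}). A second construction gives undecidability for
one-counter nets and for PDA whose $\eps$-steps never pop, and it also
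covers branching bisimilarity (Theorem~\ref{th:ocn}).

The finite systems in~\cite{Jan} have no silent steps. If we keep this
requirement, then the determinism hypothesis can be removed from
Jan\v{c}ar's theorem, with the optimal complexity, while the hypothesis of
popping cannot be removed as well (Theorem~\ref{th:strict}). The upper
bound here is a short reduction to~\cite{GP23}.

Both undecidability proofs have the same plan. To simulate a counter
machine by bisimilarity we need \emph{numerals}, processes that represent
$0,1,2,\dots$ and can be compared. Infinitely many inequivalent numerals
would make the system semantically infinite whether or not the machine
halts. We therefore put the simulation \emph{inside} the numerals. A
numeral has a transition that distinguishes it from the smaller ones
only if the machine is still running after it has used up the smaller
numerals. If the machine does not halt, an induction shows that all
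numerals are inequivalent. If it halts, all large numerals become
equivalent, and the simulation built from them becomes finite too.

\emph{Remark on the origin of the gadgets.}
The gadget for disjunction in Section~\ref{sec:pop} is a standard form of
Defender's forcing~\cite{JS,BGKM}. Representing a counter by two terms
that count its increments and its decrements is taken
from~\cite{JanHard}. Guessing a number by silent steps, and checking a
multiplication by counting down at different speeds, go back to
Mayr~\cite{Mayr}. The new ingredient is the collapse of the numerals.

\emph{Organization of the paper.}
Section~\ref{sec:prelim} gives the definitions and the three theorems,
which are proved in Sections~\ref{sec:pop}--\ref{sec:strict}.
Section~\ref{sec:rem} lists consequences and the cases that remain open.
Two routine constructions are in the appendix.

\section{Basic Notions, and Results}\label{sec:prelim}

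\subparagraph*{Labelled transition systems.}
A \emph{labelled transition system} (LTS) has a set of states, a finite
set $\Sigma$ of visible actions, and a transition relation $\gt{\alpha}$
for each $\alpha\in\Sigma\cup\{\eps\}$. Transitions labelled $\eps$ are
\emph{silent steps}, or \emph{$\eps$-steps}. An LTS without them is
\emph{$\eps$-free}. We write $\Rightarrow$, and also $\wt{\eps}$, for the
reflexive and transitive closure of $\gt{\eps}$. For $a\in\Sigma$ we write
$s\wt{a}t$ if $s\Rightarrow\gt{a}\Rightarrow t$.

\subparagraph*{Weak and branching bisimilarity.}
Let $\mathcal B$ be a symmetric relation on states. It is a \emph{weak
bisimulation} if, whenever $(s,t)\in\mathcal B$ and $s\gt{\alpha}s'$, there
is $t\wt{\alpha}t'$ with $(s',t')\in\mathcal B$. It is a \emph{branching
bisimulation} if, in the same situation, either $\alpha=\eps$ and
$(s',t)\in\mathcal B$, or there is a path $t\Rightarrow t''\gt{\alpha}t'$
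with $(s,t''),(s',t')\in\mathcal B$.

The largest such relations are denoted $\approx$ and $\simeq$,
respectively. They are equivalences, and
${\simeq}\subseteq{\approx}$ (see~\cite{GW,Bas}). On $\eps$-free LTSs
both coincide with ordinary bisimilarity $\sim$. States of different LTSs
are compared in the disjoint union. When we exhibit a bisimulation, we
tacitly take its symmetric closure.

A state is \emph{plain} if it has no silent step and at most one
transition for each action.

\begin{proposition}\label{prop:plain}
Plain states $s,t$ satisfy $s\approx t$ iff they enable the same actions
and, for each of these actions, their successors are related by $\approx$.
The ``if'' part also holds for $\simeq$.
\end{proposition}
\begin{proof}
The ``if'' part is immediate. Let $s\approx t$, $s\gt{a}s'$ and
$t\gt{a}t'$. Matching these two transitions gives
$t'\Rightarrow t''\approx s'$ and $s'\Rightarrow s''\approx t'$. Every
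transition of $s'$ can then be matched by $t'$ via $t''$, and
symmetrically. Hence $s'\approx t'$.
\end{proof}

\subparagraph*{Semantic finiteness.}
For an equivalence $\equiv$, a state $s$ is \emph{$\equiv$-finite} if
$s\equiv f$ for a state $f$ of some finite LTS. For $\approx$ and $\simeq$
this holds iff the states reachable from $s$ lie in finitely many classes
(take the quotient LTS). We call $s$ \emph{strictly $\approx$-finite} if
$s\approx f$ for a state $f$ of some finite $\eps$-free LTS.

\subparagraph*{Pushdown automata, and one-counter nets.}
A PDA has finite sets $Q$ of control states and $\Gamma$ of stack symbols,
and finitely many rules $pY\gt{\alpha}q\beta$ with $\beta\in\Gamma^*$. Such
a rule induces the transitions $pY\gamma\gt{\alpha}q\beta\gamma$ for all
$\gamma\in\Gamma^*$. It is \emph{popping} if $\beta$ is empty. An
$\eps$-rule is \emph{deterministic} if no other rule has the same
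left-hand side.

A deterministic $\eps$-step leads to a weakly bisimilar configuration.
Hence, if all $\eps$-rules are deterministic, $\approx$-finiteness and
strict $\approx$-finiteness coincide. This is the problem solved
in~\cite{Jan,GP23}.

A \emph{one-counter net} has finitely many control states and rules
$p\gt{\alpha,d}q$, where $d\in\{-1,0,1\}$. Its configurations are written
$p(n)$, with $n\in\Nat$. The rule induces $p(n)\gt{\alpha}q(n+d)$ whenever
$n+d\geq0$. Such a net is a special PDA.

\subparagraph*{First-order grammars with silent rules.}
A \emph{grammar} has finitely many ranked nonterminals and finitely many
rules $A(x_1,\dots,x_m)\gt{\alpha}E$, where $E$ is a finite term with
variables among $x_1,\dots,x_m$. Unlike in~\cite{Jan}, we allow
$\alpha=\eps$. The states of the generated LTS are the finite closed
terms. The rule induces $A(x_1,\dots,x_m)\sigma\gt{\alpha}E\sigma$ for each
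substitution $\sigma$ of closed terms for the variables.

\begin{proposition}\label{prop:cong}
If $x\sigma\approx x\sigma'$ for all variables $x$ in $E$, then
$E\sigma\approx E\sigma'$.
\end{proposition}
\begin{proof}
These pairs, together with $\approx$, form a weak bisimulation. If $E$ is a
variable, the pair is in $\approx$. Otherwise both terms have the same
root, and applying the same rule to them gives a pair of the same form.
\end{proof}

\subparagraph*{Counter machines.}
A \emph{two-counter machine} $\cm$ starts in a state $q_0$ with
$c_1=c_2=0$. Each state $q$ is either halting or carries one instruction:
\begin{itemize}
\item an \emph{increment}: $c_j:=c_j+1$; goto $q'$;
\item a \emph{test}: if $c_j>0$ then ($c_j:=c_j-1$; goto $q'$) else goto $q''$.
\end{itemize}
We assume throughout that \emph{$\cm$ either halts or reaches unbounded
counter values}. Halting is $\Sigma^0_1$-hard for such machines: add a third
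counter that counts the steps, and simulate three counters by two in the
standard way~\cite{Min}.

\subparagraph*{Main results.}

\begin{theorem}\label{th:pop}
It is undecidable, and $\Sigma^0_1$-complete, whether a given configuration
of a given PDA is $\approx$-finite. Hardness holds already for
\begin{enumerate}
\item grammars whose only silent rule is $S(x_1,x_2)\gt{\eps}x_2$, and
\item PDA with nine control states in which all $\eps$-rules are popping
and each configuration has at most one $\eps$-step.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:ocn}
For every equivalence $\equiv$ with
${\simeq}\subseteq{\equiv}\subseteq{\approx}$, the problem of
$\equiv$-finiteness is undecidable for one-counter nets, and also for PDA
in which no $\eps$-rule is popping.
\end{theorem}

\begin{theorem}\label{th:strict}
Strict $\approx$-finiteness is 2-EXPTIME-complete for PDA in which all
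$\eps$-rules are popping (but need not be deterministic). It is undecidable
for general PDA.
\end{theorem}

We use two published results as black boxes. The second one is needed only
for Theorem~\ref{th:strict}.
\begin{description}
\item[(KM)] Weak bisimilarity between a given configuration of a PDA and a
given state of a finite LTS is decidable~\cite{KM10}.
\item[(GP)] For PDA with deterministic $\eps$-rules, $\approx$-finiteness
is 2-EXPTIME-complete, and hardness holds when these rules are popping. In
the positive case the quotient by $\approx$ has at most doubly exponential
size and can be computed in doubly exponential time~\cite{GP23}.
\end{description}

\section{Proof of Theorem~\ref{th:pop}}\label{sec:pop}

Membership in $\Sigma^0_1$ follows from (KM) by enumerating all finite
LTSs. For hardness we fix a machine $\cm$. We construct a grammar and a
term $E_0$ that is $\approx$-finite iff $\cm$ halts.

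The visible actions are $a,b$. The nonterminals are $Z$, of arity $0$ and
with no rules; $P,C,S,K$, of arity $2$; and $L_q,R_q$, of arity $9$, for
each state $q$ of $\cm$. We introduce the rules gradually, but all lemmas
refer to the complete grammar. Its only silent rule is
$S(x_1,x_2)\gt{\eps}x_2$.

\subsection{Duels, and numerals}

\subparagraph*{Conjunction and disjunction.}
The rules for $P$ (pairing) and $C$ (choice) are
\[
P(x_1,x_2)\gt{a}x_1,\quad P(x_1,x_2)\gt{b}x_2,\qquad
C(x_1,x_2)\gt{a}x_1,\quad C(x_1,x_2)\gt{a}x_2 .
\]
By Proposition~\ref{prop:plain},
\begin{equation}\label{eq:pair}
P(F,G)\approx P(F',G')\quad\text{iff}\quad F\approx F'\text{ and }G\approx G'.
\end{equation}
A \emph{duel} is a pair of terms. A duel $(F,F')$ of closed terms
\emph{holds} if $F\approx F'$, and \emph{fails} otherwise. For duels
$D_1=(F,F')$ and $D_2=(G,G')$ we put
\begin{align*}
D_1\wedge D_2&=\big(P(F,G),\ P(F',G')\big),\\
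D_1\vee D_2&=\big(C(P(F,G),P(F',G')),\ C(P(F,G'),P(F',G))\big).
\end{align*}

\begin{lemma}\label{lem:bool}
For closed duels, $D_1\wedge D_2$ holds iff both $D_1$ and $D_2$ hold, and
$D_1\vee D_2$ holds iff at least one of them holds.
\end{lemma}
\begin{proof}
The first claim is~(\ref{eq:pair}). Terms with root $P$ have no silent
steps, so $D_1\vee D_2$ holds iff the sets $\{P(F,G),P(F',G')\}$ and
$\{P(F,G'),P(F',G)\}$ meet the same $\approx$-classes. This is the case if
$F\approx F'$ or $G\approx G'$. Conversely, if $P(F,G)$ is equivalent to a
member of the second set, then $G\approx G'$ or $F\approx F'$
by~(\ref{eq:pair}).
\end{proof}

\subparagraph*{Numerals, and their comparison.}
The \emph{numerals} are the terms
\[
N_{-1}=P(Z,Z),\qquad N_0=Z,\qquad N_{n+1}=S(N_{n-1},N_n)\quad(n\geq0).
\]
For $n\geq 0$, the terms silently reachable from $N_n$ are exactly
$N_n,N_{n-1},\dots,N_0$.

A register with value $n$ will be stored as the pair
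$\hat n=(N_{n-1},N_n)$. For a pair of terms $p=(F,G)$ we put $\val(p)=G$
and $p^+=(G,S(F,G))$. Thus $\val(\hat n)=N_n$ and
$\hat n^+=\widehat{n+1}$. Numerals are compared by the duel
\[
[F\leq G]=\big(C(F,G),\ C(G,G)\big).
\]

\begin{lemma}\label{lem:order}
Let $i,j\in\Nat$. If $i\leq j$, then $[N_i\leq N_j]$ holds. If $i>j$ and
$N_0,\dots,N_i$ are pairwise inequivalent, then $[N_i\leq N_j]$ fails.
\end{lemma}
\begin{proof}
The only transition that is not common to both terms is
$C(N_i,N_j)\gt{a}N_i$. The possible responses are $C(N_j,N_j)\wt{a}N_l$
with $0\leq l\leq j$.
\end{proof}

\subsection{Simulating the machine up to a bound}

The nine arguments of $L_q$ and $R_q$ are a variable $z$, which holds a
bound, and four pairs of variables $\bar r=(u_1,d_1,u_2,d_2)$. The pairs
$u_j$ and $d_j$ count the increments and the decrements of $c_j$. We write
$\bar r[u_j^+]$ for $\bar r$ with $u_j$ replaced by $u_j^+$, and similarly
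$\bar r[d_j^+]$. We put
\[
\Safe_q(z,\bar r)=\big(L_q(z,\bar r),\ R_q(z,\bar r)\big).
\]
Informally, this duel says that the computation from $q$ never raises any
$u_j$ above $z$. If $q$ carries an increment of $c_j$, let
\[
D_q=[\val(u_j^+)\leq z]\ \wedge\ \Safe_{q'}(z,\bar r[u_j^+]).
\]
If $q$ carries a test of $c_j$, let
\begin{align*}
D_q={}&\big([\val(u_j)\leq\val(d_j)]\vee\Safe_{q'}(z,\bar r[d_j^+])\big)\\
&\wedge\ \big([\val(d_j^+)\leq\val(u_j)]\vee\Safe_{q''}(z,\bar r)\big).
\end{align*}
In both cases, writing $D_q=(F,F')$, we add the rules
$L_q(z,\bar r)\gt{a}F$ and $R_q(z,\bar r)\gt{a}F'$. By
Proposition~\ref{prop:plain}, a closed instance of $\Safe_q$ holds iff the
corresponding instance of $D_q$ holds. For a halting state $q$ we add no
rules, so all closed instances of $\Safe_q$ hold.

Finally, we abbreviate
\[
G_L(z)=P\big(z,L_{q_0}(z,\hat0,\hat0,\hat0,\hat0)\big),\qquad
G_R(z)=P\big(z,R_{q_0}(z,\hat0,\hat0,\hat0,\hat0)\big).
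\]

\begin{lemma}\label{lem:sim}
Let $n\in\Nat$.
\begin{enumerate}
\item If $\cm$ halts within $n$ steps, then $G_L(N_n)\approx G_R(N_n)$.
\item If $\cm$ does not halt and $N_0,\dots,N_{n+1}$ are pairwise
inequivalent, then $G_L(N_n)\not\approx G_R(N_n)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that after $k$ steps $\cm$ is in state $q$, and has incremented
$c_j$ exactly $\mu_j$ times and decremented it exactly $\delta_j$ times.
Thus $\delta_j\leq\mu_j$. Put
\[
H_k=\Safe_q(N_n,\hat\mu_1,\hat\delta_1,\hat\mu_2,\hat\delta_2).
\]
By~(\ref{eq:pair}), $G_L(N_n)\approx G_R(N_n)$ iff $H_0$ holds. We use
Lemmas~\ref{lem:bool} and~\ref{lem:order} throughout.

1. The duel $H_k$ holds when the halting state is reached. We show that
$H_{k}$ holds if $H_{k+1}$ does. For an increment we have $\mu_j+1\leq n$,
so both conjuncts hold. For a test, the disjunction of the branch that is
taken contains $H_{k+1}$. The other disjunction holds by its comparison,
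which is $[N_{\delta_j+1}\leq N_{\mu_j}]$ if $\delta_j<\mu_j$, and
$[N_{\mu_j}\leq N_{\delta_j}]$ if $\delta_j=\mu_j$.

2. The counters are unbounded, so there is a least $l$ such that step
$l+1$ raises some $\mu_j$ to $n+1$. Then $H_l$ fails, because
$[N_{n+1}\leq N_n]$ fails. For $k<l$ we show that $H_k$ fails if $H_{k+1}$
does. For an increment, $H_{k+1}$ is a conjunct. For a test, $H_{k+1}$
occurs in a disjunction whose other member is
$[N_{\mu_j}\leq N_{\delta_j}]$ with $\delta_j<\mu_j\leq n$, or
$[N_{\mu_j+1}\leq N_{\mu_j}]$ with $\mu_j\leq n$. This member fails too.
\end{proof}

\subsection{The numerals collapse iff the machine halts}

The remaining rules are
\begin{gather*}
S(x_1,x_2)\gt{a}G_L(x_1),\qquad S(x_1,x_2)\gt{a}G_R(S(x_1,x_2)),\\
K(x_1,x_2)\gt{a}K(x_2,S(x_1,x_2)),\qquad K(x_1,x_2)\gt{b}x_2 .
\end{gather*}
The initial term is $E_0=K(\hat0)$; it reaches $N_n$ for every $n\geq0$.
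For $j\geq1$ the numeral $N_j$ has exactly three transitions:
\begin{equation}\label{eq:num}
N_j\gt{\eps}N_{j-1},\qquad N_j\gt{a}G_L(N_{j-2}),\qquad N_j\gt{a}G_R(N_j).
\end{equation}

\begin{lemma}\label{lem:popinf}
If $\cm$ does not halt, then the numerals are pairwise inequivalent. Hence
$E_0$ is not $\approx$-finite.
\end{lemma}
\begin{proof}
The numeral $N_{-1}$ is the only one that enables $b$, even after silent
steps. So it is inequivalent to all the others. Moreover
$N_0\not\approx N_1$, since $N_0$ has no transitions.

Let $N_{-1},\dots,N_{n+1}$ be pairwise inequivalent, where $n\geq0$, and
suppose that $N_{n+2}\approx N_j$ for some $0\leq j\leq n+1$. Then $N_j$
matches the transition $N_{n+2}\gt{a}G_L(N_n)$. By~(\ref{eq:num}), the
response ends in some $G_L(N_i)$ with $i\leq n-1$, or in some $G_R(N_i)$
with $i\leq n+1$. By~(\ref{eq:pair}) we have $N_i\approx N_n$, and thus
$i=n$. Hence $G_L(N_n)\approx G_R(N_n)$, contradicting
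Lemma~\ref{lem:sim}(2).
\end{proof}

\begin{lemma}\label{lem:popfin}
If $\cm$ halts, then $E_0$ is $\approx$-finite.
\end{lemma}
\begin{proof}
Consider any $n\geq1$ such that $\cm$ halts within $n$ steps. We claim that
$N_{n+2}\approx N_{n+1}$. Let $\mathcal B$ consist of $\approx$ and all
pairs $(E[x/N_{n+2}],E[x/N_{n+1}])$, where $E$ is a term with no variable
other than $x$. We check that $\mathcal B$ is a weak bisimulation.

If $E\neq x$, then applying the same rule on both sides gives a pair of
the same form. It remains to consider the pair $(N_{n+2},N_{n+1})$. Every
transition of $N_{n+1}$ can be copied by $N_{n+2}$ after one silent step.
The transitions of $N_{n+2}$ are matched as follows.
\begin{itemize}
\item $N_{n+2}\gt{\eps}N_{n+1}$ is matched by the empty path.
\item $N_{n+2}\gt{a}G_L(N_n)$ is matched by
$N_{n+1}\gt{\eps}N_n\gt{a}G_R(N_n)$. The results are equivalent by
Lemma~\ref{lem:sim}(1).
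\item $N_{n+2}\gt{a}G_R(N_{n+2})$ is matched by
$N_{n+1}\gt{a}G_R(N_{n+1})$. The resulting pair is in $\mathcal B$, with
$E=G_R(x)$.
\end{itemize}
This proves the claim, so the numerals lie in finitely many classes.

Call a term \emph{basic} if it is a numeral, or $K(\hat k)$, or
$L_q(N_i,\hat k_1,\dots,\hat k_4)$, or $R_q(N_i,\hat k_1,\dots,\hat k_4)$.
Let $\mathcal T$ be the set of terms built from basic terms by at most four
nested applications of $P$ and $C$. By inspection of the rules, each
transition from a basic term leads into $\mathcal T$. Each transition from
a term with root $P$ or $C$ leads to one of its arguments. Thus
$\mathcal T$ contains all terms reachable from $E_0$. By
Proposition~\ref{prop:cong}, it meets only finitely many classes.
\end{proof}

Lemmas~\ref{lem:popinf} and~\ref{lem:popfin} prove item 1 of
Theorem~\ref{th:pop}. All arities in our grammar are at most nine, and in
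the right-hand sides and in $E_0$ the nonterminal $S$ is applied only to
variables. The appendix turns such a grammar into a PDA of the kind
required in item~2. \qed

\section{Proof of Theorem~\ref{th:ocn}}\label{sec:ocn}

We construct a net with a configuration that is $\simeq$-finite if $\cm$
halts, and is not even $\approx$-finite otherwise. A single counter cannot
hold both a bound and the current configuration of $\cm$. We therefore
start from the bound and simulate the computation backwards.

\subsection{A program with one register}

A \emph{program} has finitely many locations, including $\lin$ and $\lout$,
and finitely many \emph{steps}. A step goes from a location $Y$ to a
location $X$. It has parameters $k\in\{1,2,3\}$ and $r\in\{0,1,2\}$, and is
of one of two kinds:
\begin{itemize}
\item a \emph{multiplying} step, where $r<k$, leads from $(Y,m)$ to
$(X,km+r)$, for all $m\in\Nat$;
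\item a \emph{dividing} step leads from $(Y,km+r)$ to $(X,m)$, for all
$m\in\Nat$.
\end{itemize}
No step enters $\lin$. A pair $(X,x)$ is \emph{attainable} if some run
leads to it from $(\lin,0)$. It is \emph{$n$-attainable} if there is such a
run in which all values are at most $n$.

\begin{lemma}\label{lem:prog}
From $\cm$ we can construct a program such that:
\begin{enumerate}
\item if $\cm$ halts, then only finitely many pairs are attainable;
\item otherwise $(\lout,n)$ is $n$-attainable for every $n\in\Nat$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use the states of $\cm$ as locations, and encode the counters by
$2^{c_1}3^{c_2}$. Put $p_1=2$ and $p_2=3$. A step $m\mapsto2m+1$ leads from
$\lin$ to $q_0$. An increment of $c_j$ is the step $m\mapsto p_jm$. The
positive branch of a test is the step $p_jm\mapsto m$. For the zero branch
we take, for each $0<r<p_j$, a step $p_jm+r\mapsto m$ to a fresh location,
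followed by the step $m\mapsto p_jm+r$.

We add a location $\low$, entered by $m\mapsto m$ from $\lin$ and from each
state of $\cm$. It has a loop $m+1\mapsto m$, and three steps
$m\mapsto3m+r$ to $\lout$, for $r=0,1,2$. Item 1 is now clear.

For item 2 let $m=\fl{n/3}$. If $m=0$, go from $\lin$ directly to $\low$
and then to $(\lout,n)$. Otherwise follow the computation of $\cm$ until
the code is at least $m$ for the first time. The code is then either $1$
or less than $3m$, so no value has exceeded $n$. Now enter $\low$, count
down to $m$, and go to $(\lout,n)$.
\end{proof}

\subsection{The net}

We allow counter updates between $-3$ and $3$. Keeping the counter value
modulo $3$ in the control state, and the quotient in the counter, gives an
isomorphic net with updates in $\{-1,0,1\}$.

The visible actions are $a,b_0,b_1,b_2,o,c_*$, and an action $c_t$ for each
step $t$ of the program. The \emph{main} control states are $\top$,
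$T_1,T_2,T_3$, and the locations of the program. The other control states
are called \emph{records}. They have the following rules, where $Y$ is a
main state, $c$ is $c_*$ or some $c_t$, and $j$ ranges over $0,\dots,k-1$:
\begin{align*}
\Num[k,c,Y]&\gt{b_j,\;j}T_k, & \Num[k,c,Y]&\gt{c,\;0}Y,\\
\Quo[k,r,c,Y]&\gt{b_j,\;\fl{(r+j)/k}}T_1, & \Quo[k,r,c,Y]&\gt{c,\;0}Y,\\
A_k&\gt{b_0,\;-k}T_k, & A_k&\gt{c_*,\;0}\top,\\
O&\gt{o,\;-1}\top, & O'&\gt{o,\;0}\top.
\end{align*}
All record configurations are plain. Some records are \emph{claims}, each
owned by a main state, and some are \emph{answers}. They are listed in the
following table, where $t$ is a step from $Y$ to $X$ with parameters $k,r$.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l|l|l}
 & owner & claim & answers\\\hline
$k=1,2,3$ & $T_k$ & $A_k$ & $B=\Quo[1,0,c_*,\lout]$\\
 & $\lin$ & $O$ & $O'$\\
$t$ multiplying & $X$ & $\Num[k,c_t,\top]$ & $\Quo[k,r,c_t,Y]$, and\\
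 & & & $\Quo[k,r',c_t,\top]$ for $r'<k$, $r'\neq r$\\
$t$ dividing & $X$ & $\Quo[k,r,c_t,\top]$ & $\Num[k,c_t,Y]$
\end{tabular}
\end{center}
Each main state $X\neq\top$ has the rule $X\gt{\eps,0}\top$, and a rule
$X\gt{a,0}W$ for each claim $W$ that it owns. The state $\top$ has the
rules $\top\gt{\eps,1}\top$ and $\top\gt{\eps,-1}\top$, and a rule
$\top\gt{a,0}W$ for each answer $W$. The initial configuration is
$\top(0)$.

\subparagraph*{Three observations.}
First, the configurations $\top(n)$ are silently reachable from each
other. Hence they are all branching bisimilar, and we write $\top$ for any
of them.

Second, the $\wt{a}$-successors of a main configuration $X(n)$ are exactly
its claims with counter value $n$, and all answers with all counter
values. Call a claim configuration \emph{answered} if it is weakly
bisimilar to some answer configuration. If $X(n)\approx\top$, then all
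claims of $X$ with value $n$ are answered.

Third, writing $T(n)$ for $T_1(n)$, we have
\begin{equation}\label{eq:scale}
T_k(x)\simeq T(\fl{x/k}).
\end{equation}
Indeed, these pairs and the pairs $(A_k(x),A_1(\fl{x/k}))$ form a branching
bisimulation together with $\simeq$. The configurations $T(n)$ are our
numerals. All of them are reachable from $\top(0)$, via $B(n)$.

We say that $\Num[k,c,Y](x)$ \emph{displays} $x$, and that
$\Quo[k,r,c,Y](m)$ \emph{displays} $km+r$. By~(\ref{eq:scale}), if such a
configuration displays $x$, then its $b_j$-successor is branching bisimilar
to $T(\fl{(x+j)/k})$. These successors encode $x$, since
\begin{equation}\label{eq:hermite}
\textstyle\sum_{j=0}^{k-1}\fl{(x+j)/k}=x .
\end{equation}

\subsection{Finiteness of the net, and halting}

\begin{lemma}\label{lem:ocninf}
If $\cm$ does not halt, then $\top(0)$ is not $\approx$-finite.
\end{lemma}
\begin{proof}
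We show by induction on $n$ that $A_1(n)$ is not answered. We use
Proposition~\ref{prop:plain} whenever we compare records. The only answer
that enables $c_*$ is $B$. It always enables $b_0$, and $A_1(0)$ does not.
So $A_1(0)$ is not answered. Assume now that $A_1(0),\dots,A_1(n)$ are not
answered.

\emph{(a) If $i\leq n$ and $T(i)\approx T(j)$, then $i=j$.}
The transition $T(i)\gt{a}A_1(i)$ cannot be matched by an answer, so
$A_1(i)\approx A_1(j)$. Hence either $i=j=0$, or $i,j>0$ and
$T(i-1)\approx T(j-1)$. Induction on $i$ gives the claim.

\emph{(b) If two weakly bisimilar records with the same $k$ display
$x\leq n$ and $x'$, then $x=x'$.}
Their $b_j$-successors give $T(\fl{(x+j)/k})\approx T(\fl{(x'+j)/k})$ for
all $j<k$. By~(\ref{eq:hermite}), the arguments on the left are at most
$n$. By (a) the arguments agree, and summing them gives $x=x'$.

\emph{(c) If $(X,x)$ is $n$-attainable, then $X(x)\not\approx\top$.}
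We use induction on the length of the run. For $(\lin,0)$, the claim
$O(0)$ has no transitions, so it is not answered.

Let the last step $t$ of the run lead from $(Y,y)$ to $(X,x)$, and suppose
that $X(x)\approx\top$. The claim belonging to $t$, with value $x$, is then
equivalent to some answer. This answer enables $c_t$, so it also belongs
to $t$.
\begin{itemize}
\item If $t$ is multiplying, the claim displays $x=ky+r\leq n$. By (b) and
uniqueness of division with remainder, the answer is $\Quo[k,r,c_t,Y](y)$.
\item If $t$ is dividing, the claim displays $kx+r=y\leq n$. By (b), the
answer is $\Num[k,c_t,Y](y)$.
\end{itemize}
In both cases the $c_t$-successors give $\top\approx Y(y)$. This
contradicts the induction hypothesis of~(c).

Now suppose that $A_1(n+1)$ is answered, necessarily by some $B(m)$. The
$b_0$-successors give $T(n)\approx T(m)$, so $m=n$ by (a). The
$c_*$-successors then give $\top\approx\lout(n)$. This contradicts (c) and
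Lemma~\ref{lem:prog}(2), and completes the induction.

Hence (a) holds for all $n$, and the reachable configurations $T(n)$ are
pairwise inequivalent.
\end{proof}

\begin{lemma}\label{lem:ocnfin}
If $\cm$ halts, then $\top(0)$ is $\simeq$-finite.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:prog}(1) there is $e$ such that no pair $(X,x)$ with
$x\geq e$ is attainable. Let $U$ be the set of the following
configurations: all $\top(m)$; all $T(m)$ with $m>e$; and all $X(x)$ where
$X$ is a location and $(X,x)$ is not attainable. Say that two record
configurations \emph{agree} if they enable the same actions and, for each
of these actions, their successors are branching bisimilar or both in $U$.

Every claim of a configuration in $U$ agrees with some answer:
\begin{itemize}
\item For $T(m)$ with $m>e$, the claim $A_1(m)$ agrees with $B(m-1)$. Both
$b_0$-successors are $T(m-1)$, and $\lout(m-1)\in U$.
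\item For $\lin(x)\in U$ we have $x\geq1$, so $O(x)$ agrees with $O'(0)$.
\item Let $X(x)\in U$, and let $t$ be a multiplying step from $Y$ to $X$.
Write $x=km+r'$ with $r'<k$, and take the answer of $t$ with remainder $r'$
and value $m$. It displays $x$, as the claim does. Its $c_t$-successor is
$\top(m)$ if $r'\neq r$, and $Y(m)$ if $r'=r$. In the latter case $(Y,m)$
is not attainable, because $(X,x)$ is not.
\item Let $X(x)\in U$, and let $t$ be a dividing step from $Y$ to $X$. Take
the answer $\Num[k,c_t,Y](kx+r)$. It displays the same number as the claim,
and $(Y,kx+r)$ is not attainable.
\end{itemize}

Let $\mathcal B$ consist of $\simeq$, all pairs in $U\times U$, and all
agreeing pairs. Then $\mathcal B$ is a branching bisimulation. This is
clear for the agreeing pairs, so let $s,s'\in U$. A silent step of $s$
stays in $U$ and is matched by the empty path. An $a$-step of $s$ leads to
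an answer or to a claim. It is matched by a path
$s'\Rightarrow\top(m)\gt{a}W(m)$, where $W(m)$ is the same answer or an
answer that agrees with the claim. Here $(s,\top(m))\in U\times U$, as
required.

Thus all configurations in $U$ are branching bisimilar to $\top$.
By~(\ref{eq:scale}), so is every main configuration with value at least
$3e+3$. By Proposition~\ref{prop:plain}, all configurations of a fixed
record with value at least $3e+6$ are then branching bisimilar. Hence the
net has only finitely many $\simeq$-classes.
\end{proof}

If ${\simeq}\subseteq{\equiv}\subseteq{\approx}$, the two lemmas show that
$\top(0)$ is $\equiv$-finite iff $\cm$ halts. This proves
Theorem~\ref{th:ocn} for one-counter nets.

\subparagraph*{Avoiding popping $\eps$-rules.}
View the net as a PDA. The value $3h+i$, where $i<3$, is stored by keeping
$i$ in the control state and $h$ symbols above a marker $\#$ on the stack.
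The marker is never popped. The only popping $\eps$-rule comes from
$\top\gt{\eps,-1}\top$.

We replace this decrement by silent steps $\top(n)\gt{\eps}\top(0)$, which
push a new marker and set $i=0$. The stack below the topmost marker has no
influence on the behaviour. Our proofs used the silent rules of $\top$ only
to know that the configurations $\top(n)$ silently reach exactly each
other, and this is still true. Theorem~\ref{th:ocn} follows. \qed

\section{Proof of Theorem~\ref{th:strict}}\label{sec:strict}

\subsection{Popping $\eps$-rules}

Hardness follows from (GP), since the two notions of finiteness coincide
for deterministic $\eps$-rules. For the upper bound we need a simple fact.

\begin{proposition}\label{prop:inert}
Let $s\approx g$, where $g$ is a state of an $\eps$-free LTS.
\begin{enumerate}
\item If $s\gt{\eps}s'$, then $s'\approx g$.
\item If $s$ has no silent step and $g\gt{a}g'$, then $s\gt{a}s'$ for some
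$s'\approx g'$.
\end{enumerate}
\end{proposition}
\begin{proof}
In item 1, the only response of $g$ is the empty path. In item 2 we have
$s\gt{a}s'\Rightarrow s''\approx g'$. The state $s'$ is equivalent to some
successor of $g$, so $s'\approx s''$ by item 1.
\end{proof}

Let $M$ be a PDA in which all $\eps$-rules are popping, and let $s_0$ be a
configuration. For each left-hand side $pY$ that has an $\eps$-rule, keep
one such rule and delete all other rules for $pY$. The resulting PDA $M'$
has deterministic $\eps$-rules.

\begin{lemma}\label{lem:prune}
Let $g$ be a state of an $\eps$-free LTS. If $s\approx g$ holds in $M$,
then it holds in $M'$.
\end{lemma}
\begin{proof}
We check that the pairs $(s,g)$ that are equivalent in $M$ form a weak
bisimulation for $M'$. Each step of $M'$ is a step of $M$, and is therefore
matched. Let $g\gt{a}g'$. Since $\eps$-rules pop, the silent steps of $M'$
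lead from $s$ to a configuration $s_1$ that has no silent step. At $s_1$
the automata $M$ and $M'$ have the same transitions. By
Proposition~\ref{prop:inert} we have $s_1\approx g$ in $M$, and
$s_1\gt{a}s'$ for some $s'$ with $s'\approx g'$ in $M$.
\end{proof}

The algorithm applies (GP) to $s_0$ in $M'$, and rejects if $s_0$ is not
$\approx$-finite there. Otherwise it obtains the quotient $\mathcal F$ of
the reachable part of $M'$, with an initial state $f$. All silent steps of
$\mathcal F$ are self-loops, and we delete them. The algorithm accepts iff
$s_0\approx f$ in $M$.

If it accepts, then $s_0$ is strictly $\approx$-finite in $M$. Conversely,
let $s_0\approx g$ in $M$, for a state $g$ of a finite $\eps$-free LTS. By
Lemma~\ref{lem:prune}, $s_0$ is $\approx$-finite in $M'$ and $g\approx f$,
so the algorithm accepts.

The appendix performs the last test in time polynomial in the input size
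and in $(|\mathcal F|+1)^{|Q|}$. The total time is thus doubly exponential.

\subsection{General PDA}

Take the net of Section~\ref{sec:ocn}, and define an $\eps$-free LTS
$\mathcal K$ on its configurations. Records keep their transitions. A main
configuration has an $a$-transition to each of its $\wt{a}$-successors in
the net, and no other transitions.

The relation $\approx$ of the net coincides with the relation $\sim$ of
$\mathcal K$. Neither relates a main configuration to a record, since only
main configurations can perform $a$. The first relation is a bisimulation
in $\mathcal K$, by the definition of $\mathcal K$ and
Proposition~\ref{prop:plain}. The second is a weak bisimulation in the net,
because each silent step leads to some $\top(n)$, which every main
configuration reaches silently. All $T(n)$ are still reachable in
$\mathcal K$. So $\top(0)$ is $\sim$-finite in $\mathcal K$ iff $\cm$
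halts.

We implement $\mathcal K$ by a PDA, storing values as at the end of
Section~\ref{sec:ocn}. The rules of $\top$ are given to a new state
$\top'$ instead, with $\top'$ as the target of the two silent ones. The
rules $X\gt{\eps,0}\top$ are deleted. Every main state $X$, including
$\top$, may now silently push a marker that records $X$ and the remainder
$i$, and enter $\top'$ with value $0$. From value $0$, the state $\top'$
may silently pop this marker and return to the recorded state. For all
other rules a marker acts as the bottom of the stack.

Relate a configuration in state $\top'$ to the main configuration from
which it was entered. Relate every other configuration to the state of
$\mathcal K$ that it stores above its topmost marker. All silent steps are
reversible and preserve the related state, and they give access to all
answers with all values. Hence the relation is a branching bisimulation
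between the PDA and $\mathcal K$. The initial configuration is therefore
strictly $\approx$-finite iff $\cm$ halts. \qed

\section{Additional Remarks}\label{sec:rem}

By (GP), a $\approx$-finite PDA with deterministic $\eps$-rules has an
equivalent finite LTS of doubly exponential size. For the PDA of
Theorem~\ref{th:pop}, and for one-counter nets, there is no computable
bound at all. Together with (KM), such a bound would decide
$\approx$-finiteness.

Some neighbouring questions are not answered here. For PDA with popping
$\eps$-rules we have not settled finiteness up to \emph{branching}
bisimilarity. Lemma~\ref{lem:order} uses silent steps that change the
equivalence class, so our reduction does not apply. (The corresponding
equivalence problem is studied in~\cite{FY}.) Our results also say nothing
about second-order PDA without $\eps$-steps, the other case raised
in~\cite{Jan}.

\section*{Appendix}

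\subsection*{Transforming the grammar to a pushdown automaton}

We take the grammar and the term $E_0$ of Section~\ref{sec:pop}, and adapt
the standard translation so that all $\eps$-rules pop. The control states
are $1,\dots,9$. The stack symbols are tuples of terms. They are the tuples
$(E)$, where $E$ is $E_0$ or a right-hand side, and the argument tuples of
all subterms of these terms. For $Y=(F_1,\dots,F_k)$ and $i\leq k$ the
rules are as follows.
\begin{itemize}
\item If $F_i=x_j$, the only rule is $iY\gt{\eps}j$.
\item If $F_i=A(H_1,\dots,H_m)$, then each visible rule
$A(x_1,\dots,x_m)\gt{\alpha}E$ of the grammar gives the rule
$iY\gt{\alpha}1\,(E)\,(H_1,\dots,H_m)$.
\item If $F_i$ has root $S$, then $F_i=S(x_j,x_l)$ for some $j,l$, and we
also add $iY\gt{\eps}l$.
\end{itemize}
All $\eps$-rules are popping, and each left-hand side has at most one.

A configuration $iY\gamma$ \emph{denotes} the term obtained from $F_i$ by
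replacing each variable $x_j$ occurring in it with the term denoted by
$j\gamma$, provided that all these terms are defined. The configuration
$1\,(E_0)$ denotes $E_0$.

Let $s=iY\gamma$ denote a term $F$. If $F_i$ is a variable, the only
transition of $s$ is silent and leads to a configuration that also denotes
$F$; there can be only finitely many such steps in a row. Otherwise the
transitions of $s$ correspond exactly to those of $F$, with the same labels,
and their targets denote the corresponding successors of $F$. Hence
denotation is a branching bisimulation. In particular, $1\,(E_0)$ is
$\approx$-finite iff $E_0$ is.

\subsection*{Comparing a pushdown automaton with an $\eps$-free finite system}

The following test is a special case of the method of Ku\v{c}era and
Mayr~\cite{KM10,KM18}. We include it for its explicit time bound. Let all
$\eps$-rules of $M$ be popping, and let $\mathcal F$ be a finite
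$\eps$-free LTS whose states are pairwise inequivalent.

A \emph{vector} is a map $v:Q\to\mathcal F\cup\{\bot\}$. Let $\mathcal D$
be a set of quadruples $(p,Y,v,g)$ with $p\in Q$, $Y\in\Gamma$, $v$ a
vector and $g\in\mathcal F$. We define $(p\beta,v)\vdash g$ by induction on
$\beta\in\Gamma^*$:
\begin{itemize}
\item $(p,v)\vdash g$ iff $v(p)=g$;
\item $(pY\beta,v)\vdash g$ iff there is $(p,Y,v',g)\in\mathcal D$ such
that $(r\beta,v)\vdash v'(r)$ for all $r\in Q$ with $v'(r)\neq\bot$.
\end{itemize}
Call $\mathcal D$ \emph{closed} if each $(p,Y,v,g)\in\mathcal D$ satisfies:
\begin{enumerate}
\item for each rule $pY\gt{\eps}q$ we have $v(q)=g$;
\item for each visible rule $pY\gt{a}q\beta$ there is $g\gt{a}g'$ with
$(q\beta,v)\vdash g'$;
\item if $pY$ has no $\eps$-rule, then for each $g\gt{a}g'$ there is a rule
$pY\gt{a}q\beta$ with $(q\beta,v)\vdash g'$.
\end{enumerate}
These conditions are monotone in $\mathcal D$. So there is a largest closed
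set, obtained from the set of all quadruples by repeatedly deleting the
violating ones. The relation $\vdash$ is evaluated by reading $\beta$ from
right to left. The whole computation takes time polynomial in $|M|$ and
$(|\mathcal F|+1)^{|Q|}$.

For $\gamma\in\Gamma^*$, let $v_\gamma(q)$ be the state of $\mathcal F$
that is weakly bisimilar to $q\gamma$, or $\bot$ if there is none. Let
$v_0$ be this vector for the empty stack. Its entries are the state of
$\mathcal F$ without transitions, or $\bot$ if there is no such state. We
claim that, for the largest closed set,
\[
p\gamma\approx g\quad\text{iff}\quad(p\gamma,v_0)\vdash g .
\]

For the direction from left to right, consider the set of all quadruples
$(p,Y,v_\gamma,v_{Y\gamma}(p))$ with $v_{Y\gamma}(p)\neq\bot$. For this
set, induction on $\beta$ gives
$(q\beta,v_\gamma)\vdash v_{\beta\gamma}(q)$ whenever
$v_{\beta\gamma}(q)\neq\bot$. With Proposition~\ref{prop:inert} this shows
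that the set is closed. It is therefore contained in the largest closed
set, and the implication follows.

For the converse, induction on $\beta$ shows the following. If
$(q\beta,v')\vdash g'$, and $(r\gamma,v_0)\vdash v'(r)$ for all $r$ with
$v'(r)\neq\bot$, then $(q\beta\gamma,v_0)\vdash g'$. Hence the pairs
$(p\gamma,g)$ with $(p\gamma,v_0)\vdash g$ form a weak bisimulation. Indeed,
the steps of $p\gamma$ are matched by conditions 1 and 2. To match
$g\gt{a}g'$, perform silent steps as long as possible; by condition 1 they
preserve the relation to $g$. The stack cannot become empty, since $g$ has
a transition. Condition 3 then gives the response.

\end{document}
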